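\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal number of diffraction-free modes of slow light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adiabatic theory of electromagnetically induced transparency with a finite control beam predicts infinitely many lossless transverse modes. We keep the full atomic response and ask how many modes can have radius at most $R$ and attenuation at most $\alpha\le 1/(k_0R^2)$. The maximum over all cylindrically symmetric control profiles and all detunings is shown to be of order $\Lambda^{2/3}$ for large $\Lambda=\alpha\alpha_0k_0^2R^4$, where $\alpha_0$ is the resonant absorption coefficient and $k_0$ the wavenumber. A flat-top control beam on a weak pedestal attains this order, with asymptotically equal group velocities for all these modes. A Gaussian beam at small negative detuning is limited to order $\Lambda^{1/2}$, apart from a logarithm of its peak intensity.
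\end{abstract}

\maketitle

Electromagnetically induced transparency (EIT) allows a weak probe pulse to cross an otherwise opaque medium at a very small group velocity, and to be stored in it \cite{rev,Hau99,polarit}. The refractive index seen by the probe depends on the control intensity and on the atomic density. A transverse variation of either one turns a driven atomic medium into a lens or a waveguide \cite{Moseley95,Truscott99,Veng05}. Each guided mode is a separate spatial channel, so the number of modes with tolerable loss limits the images that slow light can carry without diffraction.

Andr\'e {\it et al.}\ \cite{Andre05} found the fundamental mode guided by a focused control field. Cheng, Han, and Yan \cite{Cheng05} derived an eigenequation for all the modes. At negative detuning it has infinitely many localized solutions, with different group velocities, and it contains no absorption. The modes guided by a condensate were later counted, also with absorption neglected \cite{Tarhan07}. Particular optically written guides \cite{Dey11,Zhang13} and the spatial capacity of unguided memories \cite{Grodecka12} have been studied numerically. A design-independent loss bound is known for a single mode of subwavelength size \cite{Arbabi14}. To our knowledge, the largest number of low-loss modes that an EIT guide can support has not been determined. In this paper we find it up to a constant factor, by constructing a control profile and proving that no cylindrically symmetric profile does better.

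Consider $\Lambda$-type atoms with ground state $|0\rangle$, metastable state $|1\rangle$, and excited state $|2\rangle$. The probe envelope $E$ drives $|0\rangle\to|2\rangle$ with collective coupling $g\sqrt N$. A control field with Rabi frequency $\Omega(r)$ and detuning $\delta_c$ drives $|1\rangle\to|2\rangle$. For a weak paraxial probe \cite{rev,polarit},
\begin{align}
&\Big(\partial_t+c\partial_z-\frac{ic\nabla^2}{2k_0}\Big)E=igN\sigma_{02},\nonumber\\
&\partial_t\sigma_{02}=-\gamma\sigma_{02}+igE+i\Omega\sigma_{01},\\
&\partial_t\sigma_{01}=-(\gamma_s+i\delta_c)\sigma_{01}+i\Omega^*\sigma_{02}.\nonumber
\end{align}
Here $\nabla$ is the transverse gradient, and $\gamma$ and $\gamma_s$ are the decay rates of the two coherences. We put $E=\psi e^{i(\Delta z-\delta t)}$, where $\psi\propto e^{im\theta}$ has orbital angular momentum $m$. Exact elimination of the atoms gives
\be
(-\nabla^2+U)\psi=\beta\psi,\qquad \beta=2k_0(\delta/c-\Delta),
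\label{eigen}
\ee
with $\alpha_0=2g^2N/(c\gamma)$ and
\be
U=-\frac{ik_0\alpha_0}{\zeta},\quad
\zeta=1-\frac{i\delta}{\gamma}+\frac{|\Omega(r)|^2}{\gamma[\gamma_s-i(\delta-\delta_c)]}.
\ee
The power attenuation coefficient of the mode is $-\im\beta/k_0$. Since $\re\zeta\ge1$,
\be
W\equiv-\im U\ \ge\ |U|^2/(k_0\alpha_0).
\label{passive}
\ee
Any index contrast is therefore accompanied by absorption. This is the atomic form of the material figure of merit used in Refs.~\onlinecite{Arbabi14,Miller16}. The inequality remains true if the atomic density is lowered locally.

We refer to $\gamma_s=\delta_c=0$ and $-\gamma\le\delta<0$ as the ideal case. Then \Eq{passive} is an equality, and
\be
U=\frac{k_0\alpha_0}{x+i},\qquad x=\frac{|\Omega|^2-\delta^2}{\gamma|\delta|}\ge-1.
\label{ideal}
\ee
For $x\gg1$ this becomes the real potential $-2k_0g^2N\delta/(c|\Omega|^2)$ of Ref.~\onlinecite{Cheng05}.

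Fix a radius $R$ and an attenuation $\alpha\le1/z_R$, where $z_R=k_0R^2$ is the diffraction length. We say that the medium {\it guides $M$ modes} if \Eq{eigen} has normalized solutions $\psi_1,\dots,\psi_M$, each with rms radius $\|r\psi_j\|\le R$ and attenuation at most $\alpha$, whose overlap matrix $\langle\psi_i|\psi_j\rangle$ has norm at most 2. The last condition is automatic for orthogonal modes. It prevents nearly identical solutions of a non-Hermitian problem from being counted many times. In terms of
\be
\Lambda=\alpha\,\alpha_0\,z_R^2,
\ee
we prove three statements, in which $C$ is a universal constant.

(A) For every radial $U$ obeying \Eq{passive}, and hence for all control profiles, detunings, and decay rates,
\be
M\le C\Lambda^{2/3}.
\label{upper}
\ee
No mode is guided if $\Lambda<1/4$.

(B) In the ideal case, for every $\Lambda\ge4.8\times10^4$, a control profile with two intensity levels guides
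\be
M\ge\Lambda^{2/3}/30
\label{lower}
\ee
modes. With $\Omega_0$ its value on the axis, all of them have group velocity
\be
V_g=\frac{c}{1+g^2N/\Omega_0^2}\,\big[1+O(\Lambda^{-1/6})\big].
\label{Vg}
\ee

(C) In the ideal case, a Gaussian beam $\Omega=\Omega_0e^{-r^2/(2a^2)}$ of any width obeys
\be
M\le C\Lambda^{1/2}\ln\Big(2+\frac{\Omega_0^2}{\gamma|\delta|}\Big).
\label{gauss}
\ee

The Gaussian guide of Refs.~\onlinecite{Andre05,Cheng05} thus cannot reach the optimal order unless $\Omega_0^2/(\gamma|\delta|)$ is exponentially large in $\Lambda^{1/6}$. The exponent in (B) has a simple origin. Guiding $M\sim P^2$ modes requires transverse wavenumbers up to $P$, in units of $1/R$, and a wall of height $|U|\sim P^2$. In a step-index fiber only a fraction $\sim1/P$ of the power enters the cladding \cite{Gloge71}, so the loss grows as $P^3$. The main difficulty is (A), which must exclude any advantage from Bragg rings, nested guides, or absorbing walls.

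We begin with some elementary bounds. Take $R$ as the unit of length and write $\beta=\lambda-i\eta$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to numerical constants. Multiplying \Eq{eigen} by $\psi^*$, integrating, and using \Eq{passive}, we find for each guided mode
\be
\eta=\langle W\rangle\le1,\quad \|U\psi\|^2\le\Lambda,\quad
\big|\lambda-\|\nabla\psi\|^2\big|\le\sqrt\Lambda.
\label{basic}
\ee
The overlap condition implies, for any operator $O$,
\be
\textstyle\sum_j\|O\psi_j\|^2\le2\,{\rm Tr}\,O^\dagger O.
\label{bessel}
\ee
If $\|\nabla\psi\|^2\le\mathcal K$, the oscillator Hamiltonian $-\nabla^2/\mathcal K+r^2$ has mean at most 2. At least half the weight of $\psi$ then lies in its eigenstates of energy at most 4. There are at most $4\mathcal K$ such states, and at most $2\sqrt{\mathcal K}$ with $m=0$. Taking $O$ to be the projector on them gives
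\be
\#\{j:\|\nabla\psi_j\|^2\le\mathcal K\}\le16\mathcal K,
\label{count}
\ee
and at most $8\sqrt{\mathcal K}$ of these modes have $m=0$.

In the representation of the transverse momentum $\vec p$, let $\bar u$ and $v$ be the mean and variance of $p^2$. The uncertainty relation gives $\bar u\ge1$, and \Eq{eigen} gives $v\le\|(p^2-\beta)\psi\|^2\le\Lambda$. Put $\xi=p^2/\bar u-1$ and $\vec F=\vec p\,\xi/(2+\xi)$. Then $F^2\le\bar u\xi^2/4$ and
\[
{\rm div}\vec F=2-\frac{4}{(2+\xi)^2}\ge1+\xi-2\xi^2\qquad(\xi\ge-1).
\]
Integration by parts gives $\langle{\rm div}\vec F\rangle\le2\langle F^2\rangle^{1/2}\|r\psi\|$, so that $1-2v/\bar u^2\le(v/\bar u)^{1/2}$. This forces $v\ge1/4$ and $\bar u\le4v$. Hence a guided mode exists only if
\be
\Lambda\ge1/4,\qquad\|\nabla\psi\|^2\le4\Lambda.
\label{single}
\ee
This proves the threshold in (A). With \Eq{count} it also yields the preliminary bound $M\le64\Lambda$.

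We next treat the Gaussian beam. Let $L$ be the logarithm in \Eq{gauss}. From \Eq{ideal},
\[
\frac{|rU'|}{|U|}=\frac{|rx'|}{|x+i|}
\le\frac{2r^2}{a^2}\min\Big(\sqrt2,\frac{\Omega_0^2e^{-r^2/a^2}}{\gamma|\delta|}\Big)\lesssim L.
\]
Since $W\propto|U|^2$, the function $\phi=r\sqrt W$ obeys $|\phi'|\lesssim L\sqrt W$. Put $y=\|\nabla\psi\|\ge1$ and $Y=\|\phi\nabla\psi\|$. We show that $y^2\lesssim L\sqrt\Lambda$, and may assume $y^2\ge\sqrt\Lambda$, so that $\lambda\le2y^2$. Multiplying \Eq{eigen} by $(r\partial_r+1)\psi^*$, integrating, and taking the real part gives
\begin{align}
y^2&=\tfrac12\langle r\re U'\rangle+\int(W-\eta)\im(\psi^*r\partial_r\psi)\,d^2r\nonumber\\
&\lesssim L\sqrt\Lambda+Y+y.
\label{virial}
\end{align}
With the multiplier $r^2\psi^*$, the imaginary part gives $\|\phi\psi\|^2\le1+2y$. With the multiplier $\phi^2\psi^*$, we subtract the imaginary part from the real part and use $\re U+W=(x+1)W\ge0$:
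\[
Y^2\le(\lambda+\eta)\|\phi\psi\|^2+2\sqrt2\,\|\phi'\psi\|\,Y\lesssim y^3+LY.
\]
Thus $Y\lesssim y^{3/2}+L$, and \Eq{virial} gives $y^2\lesssim L\sqrt\Lambda$. Statement (C) follows from \Eq{count}.

We now construct the guide of statement (B). Let $P=(\Lambda/6)^{1/3}\ge20$. During the construction the unit of length is the core radius, which we choose as $0.99R$. Then $U=D/(x+i)$ with $D=0.99^2\alpha_0z_R$, and $\eta=\|U\psi\|^2/D$. The attenuation is at most $\alpha$ exactly when $\|U\psi\|^2\le0.99^4\Lambda$. Both $D$ and $0.99^4\Lambda$ exceed $5.76P^3$.

Choose $\Omega=\Omega_0$ for $r<1$ and $\Omega=\Omega_1$ for $r>1$, with $x>0$ in both regions, so that
\be
|U_0|=P^{3/2},\qquad|U_1|=5.5P^2.
\label{design}
\ee
The step $V=U_1-U_0$ satisfies $\re V\ge5.26P^2$ and $|\im V|\le5.3P$. The radial function $\psi(r)$ is proportional to $J_m(kr)$ inside and to $K_m(wr)$ outside, with $k^2=\beta-U_0$ and $w^2=V-k^2$. The matching condition is
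\be
f\equiv-\frac{J_m(k)}{kJ_m'(k)}=\frac1{\mathcal N},\qquad
\mathcal N\equiv-\frac{wK_m'(w)}{K_m(w)}.
\label{match}
\ee
We use the facts that the positive zeros of $J_m$ exceed both $|m|$ and $2.4$, and are more than 3 apart \cite{Watson}.

Take any such zero $j\le P$, and write $k=je^{-t}$ with complex $|t|\le\tau=3/(4P)$. Bessel's equation gives
\[
df/dt=1+(k^2-m^2)f^2,\qquad f(0)=0.
\]
On this disc $|k^2-j^2|\le1.62P$. Also, $|k^2|$ and $|k^2-m^2|$ are at most $P_1^2\equiv P^2e^{2\tau}\le1.08P^2$, and $P_1\tau<\pi/4$. Comparison along rays gives $|f|\le\tan(P_1|t|)/P_1$, and therefore $|f-t|\le(4/\pi-1)\tau<0.28\tau$.

Outside the core $\re w^2\ge4P^2$. Green's identity on $(r,\infty)$ then gives
\be
-\re\psi^*\psi'(r)\ge\int_r^\infty\!\big(|\psi'|^2+4P^2|\psi|^2\big)dr\ge2P|\psi(r)|^2.
\label{decay}
\ee
In particular $|1/\mathcal N|\le1/(2P)=2\tau/3$. By Rouch\'e's theorem, \Eq{match} has exactly one root in the disc. Each zero $j\le P$ thus produces an exact mode.

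To bound its loss, normalize $\int|\psi|^2r\,dr=1$ and let $\Gamma$ be the power fraction outside the core. By \Eq{decay}, $|\psi(r)|\le|\psi(1)|e^{-2P(r-1)}$ there, so $\Gamma\le0.254|\psi(1)|^2/P$. The relation $k^2=\|\nabla\psi\|^2+V\Gamma$ shows that $\re k^2\ge m^2$ and $|\im k^2|\le5.3P\,\Gamma$. Inside the core,
\begin{align*}
\frac{d}{dr}&\big[r^2|\psi'|^2+(r^2\re k^2-m^2)|\psi|^2\big]\\
&=2r|\psi|^2\re k^2+2r(\im k^2)^2\int_0^r|\psi|^2r\,dr.
\end{align*}
Integrating and using $|\mathcal N|\ge2P$, we obtain
\[
4P^2|\psi(1)|^2\le2.16P^2+(\im k^2)^2.
\]
The bound $|\im k^2|\le1.62P$ first gives $|\psi(1)|^2\le1.2$, and hence $|\im k^2|<2$. A second substitution gives $|\psi(1)|^2<0.55$ and $\Gamma<0.14/P$. Consequently
\be
\|U\psi\|^2\le P^3+30.25P^4\Gamma<5.3P^3,
\ee
and the attenuation is below $\alpha$. The exponential decay also gives $\|r\psi\|^2<1.001$, so the rms radius is below $R$.

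Modes with different $m$ are orthogonal. For equal $m$, we have $(\beta_2-\beta_1^*)\langle\psi_1|\psi_2\rangle=-2i\langle\psi_1|W|\psi_2\rangle$, and so $|\langle\psi_1|\psi_2\rangle|\le2/|k_1^2-k_2^2|$. Each $|k|$ lies within $0.8$ of its Bessel zero. If the radial indices differ by $d$, it follows that $|k_1^2-k_2^2|\ge4.2\,d(d+1)$. The off-diagonal overlaps in a row therefore sum to less than $4/4.2$, and the overlap matrix has norm below 2.

The number of these modes equals the number of Dirichlet eigenvalues of the unit disc up to $P^2$. Comparison with the inscribed square gives
\be
M\ge(P-\pi)^2/(2\pi)\ge\Lambda^{2/3}/30.
\label{Mlow}
\ee

The group velocity is given by $1/V_g=\re\,d\Delta/d\delta$, with $\beta=U_0+k^2(V)$. The Rouch\'e argument remains valid when $V$ moves by up to $0.1P^2$ in the complex plane. Cauchy's estimate then gives $|dk^2/dV|\le17/P$. From \Eq{ideal},
\[
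\frac{\partial U}{\partial\delta}=-\frac{U}{|\delta|}\,\frac{x+2|\delta|/\gamma}{x+i},
\]
where $x\gtrsim P^{3/2}$ in the core and $x\gtrsim P$ outside. With \Eq{design}, we get $d\beta/d\delta=(\partial U_0/\partial\delta)[1+O(P^{-1/2})]$. Since $\partial U_0/\partial\delta=-(D\gamma/\Omega_0^2)[1+O(P^{-3/2})]$, this proves \Eq{Vg} and completes (B).

We turn to \Eq{upper}, again with $R=1$ and $\Lambda\ge1/4$. Let $\mu_0$ be a large constant. By Eqs.~(\ref{basic}), (\ref{count}), and (\ref{single}), only $O(\Lambda^{2/3})$ modes have $\lambda<\mu_0^2\Lambda^{2/3}$ or $m=0$. Divide the others into bands
\[
P^2\le\lambda<4P^2,\quad P=\mu\Lambda^{1/3},\quad\mu=\mu_0,2\mu_0,4\mu_0,\dots
\]
In a band $|m|\le\|\nabla\psi\|\,\|r\psi\|\le3P$. We shall show that the number $n_m$ of modes in a band with a given $m\neq0$ satisfies
\be
n_m\lesssim\mu^{1/2}\Lambda/P^2.
\label{goal}
\ee
The sum over $m$ is then $\lesssim\mu^{-1/2}\Lambda^{2/3}$, and the sum over bands gives \Eq{upper}.

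Fix the band and $m$, and put $\nu^2=m^2-1/4$ and $q_j(r)=\lambda_jr^2-\nu^2$. The radial functions $u_j\propto\sqrt r\,\psi_j$, normalized on the half line, satisfy
\be
u_j''+(q_j/r^2)u_j=(U+i\eta_j)u_j.
\label{radial}
\ee
For a real cutoff $\chi(r)$, integration by parts gives
\be
\int|(\chi u_j)'|^2=\int\big[\chi'^2+\chi^2(q_j/r^2-\re U)\big]|u_j|^2.
\label{local}
\ee
Introduce a second large constant $C_1$ and the scale
\be
X_0=C_1\max(\Lambda/P^2,\ P^{2/3}).
\ee
It obeys $\Lambda^{1/4}\le X_0\le P$ once $\mu_0$ is large enough. The proof of \Eq{goal} has three steps.

(i) We first count the modes that stay near their centrifugal turning point. Call a mode {\it grazing} if at least half of its power lies where $q_j\le X_0^2$. Let $\chi_0$ equal 1 there and decrease linearly in $q_j$ to 0 at $q_j=2X_0^2$. On its support $r\lesssim1$ and $|r\chi_0'|\lesssim P^2/X_0^2\le X_0$. For the dilation generator $\mathcal D=-i(r\partial_r+1)$, \Eq{local} with $\chi=r\chi_0$ gives
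\[
\|\mathcal D\chi_0\psi_j\|^2\le\int|(r\chi_0u_j)'|^2\lesssim X_0^2+\sqrt\Lambda\lesssim X_0^2.
\]
Let $\Pi$ project on the values of $|\mathcal D|$ below a suitable constant multiple of $X_0$, so that $\|(1-\Pi)\chi_0\psi_j\|\le1/4$. Since $\langle\chi_0\psi_j|\psi_j\rangle\ge1/2$, a grazing mode has $\|\Pi\psi_j\|\ge1/4$.

At fixed $m$, the operators $\mathcal D$ and $\ln p$ are canonically conjugate. If $\Pi'$ projects on an interval of $\ln p$ of length $l$, then ${\rm Tr}\,\Pi'\Pi\Pi'\lesssim X_0l$. Moreover $\|(p^2-\lambda_j)\psi_j\|\le\sqrt\Lambda$. Hence $\|\Pi\Pi'\psi_j\|\ge1/8$ whenever the interval contains $|p^2-\lambda_j|\le8\sqrt\Lambda$.

The choice $P^2/2\le p^2\le5P^2$ serves all modes of the band, and \Eq{bessel} shows that $O(X_0)$ of them are grazing. The shortest choice shows that none is grazing unless $X_0\sqrt\Lambda/P^2\gtrsim1$. If $X_0=C_1P^{2/3}$, this condition reads $P^{2/3}\lesssim C_1^2\Lambda/P^2$. In either case the number of grazing modes is $O(\Lambda/P^2)$, as required.

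(ii) The central step bounds the cost of reflecting several modes at once. Collect any $n$ of the $u_j$ in a column $\Psi$, and let $A={\rm diag}(q_j/r^2)$ and $\hat\eta={\rm diag}(\eta_j)$. Their total radial pressure is
\be
S=|\Psi'|^2+\Psi^\dagger A\Psi.
\ee
Suppose that $\kappa^2\le A\le Q^2\kappa^2$ on an interval of length $\ell$, and that $S(r_1)\ge s$ and $S(r_2)\le s/2$ at two of its points $r_1<r_2$. We claim that there is a $c_0>0$ such that
\be
\ell/\kappa\le c_0,\qquad n\kappa/s\le c_0,\qquad n\Lambda/(\kappa s)\le c_0
\label{small}
\ee
together imply
\be
n\Lambda\gtrsim\min\Big(\frac{s^2}{\kappa^2},\ \frac{s^2}{n\kappa\ell}\Big).
\label{key}
\ee
In this step $c_0$ and the implied constants may depend on $Q$.

The proof uses the matrix
\[
h=(1+\epsilon G)^{-1},\qquad G(r)=\int_r^\infty\Psi\Psi^\dagger dr\le2,
\]
which is borrowed from the double commutation method \cite{Gesztesy96}. We take
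\[
\epsilon=\epsilon_0\min\Big(1,\frac{\kappa^3}{s},\frac{\kappa}{n\ell}\Big),\qquad\epsilon_0=\frac1{100Q^2}.
\]
That the costs of localizing different states add up is also the idea behind the bound of Kiselev, Last, and Simon on embedded eigenvalues \cite{KLS98}. They assume a real potential with pointwise decay. Here $U$ is complex and is controlled only where the modes have weight.

Differentiating $\Psi'\Psi^\dagger-\Psi\Psi'^\dagger$ with \Eq{radial} and integrating from $r$ to infinity gives
\be
[A,G]=\Psi'\Psi^\dagger-\Psi\Psi'^\dagger+Z,
\label{CD}
\ee
where $Z=i(\hat\eta G+G\hat\eta)-2i\int_r^\infty W\Psi\Psi^\dagger dr$. By \Eq{basic}, $\|Z\|\le6n$. Define
\begin{align*}
\rho&=\Psi^\dagger h\Psi,&b&=\Psi^\dagger h\Psi',\\
e_1&=\Psi'^\dagger h\Psi',&e_2&=\re\Psi^\dagger hA\Psi.
\end{align*}
We have $h'=\epsilon h\Psi\Psi^\dagger h$ and $[h,A]=\epsilon h[A,G]h$, and $A'=2\nu^2/r^3$ is a positive scalar. With \Eq{CD} and $\mathcal E=i\hat\eta\Psi$, differentiation gives
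\begin{align*}
\rho'={}&2\re b+\epsilon\rho^2,\\
\re b'={}&e_1-e_2+\epsilon\rho\re b+\rho\re U+\re\Psi^\dagger h\mathcal E,\\
(e_1+e_2)'={}&2\epsilon(\re b)^2-\epsilon\rho(e_1-e_2)+2\re(Ub^*)\\
&+A'\rho+\epsilon\re\Psi^\dagger hZh\Psi'+2\re\Psi'^\dagger h\mathcal E.
\end{align*}
The modified pressure $\tilde S=e_1+e_2+\epsilon\rho\re b+\epsilon^2\rho^3/3$ therefore obeys the exact identity
\be
\tilde S'=\epsilon\rho'^2+\rho'\re U-2W\im b+A'\rho+\mathcal R,
\label{identity}
\ee
with $\mathcal R=\epsilon\re\Psi^\dagger hZh\Psi'+\re(2\Psi'+\epsilon\rho\Psi)^\dagger h\mathcal E$. Its first two terms sum to at least $-|U|^2/(4\epsilon)$, however many modes are present.

Shrink $[r_1,r_2]$ until $S$ falls from $s$ to $s/2$ across it and stays between these values. On this interval $|\Psi'|\le\sqrt s$, $|\Psi|\le\sqrt s/\kappa$, and $\epsilon\rho\le\epsilon_0\kappa$. Since $1-2\epsilon\le h\le1$,
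\be
|\tilde S-S|\le6Q^2\epsilon_0s,\qquad\int|\mathcal R|\le(6\epsilon_0+3c_0)s.
\label{errors}
\ee
On a subinterval of length at most $1/\kappa$, Eqs.~(\ref{basic}) and (\ref{small}) give $\int(|U|+1)|\Psi|\le2\sqrt{c_0s}$. Since $S'\ge-2\sqrt s\,(|U|+1)|\Psi|$, we must have $r_2-r_1>1/\kappa$ when $c_0$ is small.

Divide $[r_1,r_2]$ into cells with lengths between $1/(2\kappa)$ and $1/\kappa$. In a cell, $\Psi'$ differs from its mean by at most $\int|\Psi''|$, so
\[
|\Psi'|\le(4+Q^2)\kappa\max|\Psi|+2\sqrt{c_0s}.
\]
As $S\ge s/2$, the maximum of $\rho$ in every cell is at least $2\rho_0$, for some $\rho_0\asymp s/\kappa^2$. Let $\mathcal L$ be the integral of $|U|^2|\Psi|^2$ over the cell. We bound the integral of the first three terms of \Eq{identity} from below in two cases.

If $\rho\ge\rho_0$ throughout the cell, then $|\Psi|^2\ge\rho_0$. The first two terms contribute at least $-\mathcal L/(4\epsilon\rho_0)$. The third obeys $W|b|\lesssim\kappa W|\Psi|^2$, and its total over all such cells is $\lesssim\kappa n\le c_0s$.

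Otherwise $\rho$ changes by at least $\rho_0$ in the cell, and $\int\rho'^2\ge\kappa\rho_0^2$. The second and third terms are together at most $5\sqrt s\,|U||\Psi|$ in modulus. The three terms contribute at least
\[
\epsilon\kappa\rho_0^2-5\sqrt{s\mathcal L/\kappa}\ \ge\ -\frac{25s\mathcal L}{4\epsilon\kappa^2\rho_0^2}.
\]

In both cases the coefficient of $\mathcal L$ is of order $\kappa^2/(\epsilon s)$, and the $\mathcal L$ sum to at most $n\Lambda$. By \Eq{errors}, $\tilde S$ falls by at least $0.38s$, of which $\mathcal R$ accounts for at most $(0.06+3c_0)s$. For small $c_0$, integration of \Eq{identity} therefore gives
\[
n\Lambda\gtrsim\frac{\epsilon s^2}{\kappa^2}
=\epsilon_0\min\Big(\frac{s^2}{\kappa^2},\ \kappa s,\ \frac{s^2}{n\kappa\ell}\Big).
\]
The middle alternative contradicts \Eq{small} for small $c_0$. This proves \Eq{key}.

(iii) It remains to locate a pressure drop for the modes that are not grazing. For such a mode, let $w_i$ be the power in the shell $X^2\le q_j\le4X^2$, where $X=TX_0$, $T=2^i$, and $i\ge0$. In that shell $r\asymp r_X\equiv(X+\nu)/P$, so $w_i\lesssim r_X^{-2}$. Assign to the mode an index $i$ that maximizes $2^{i/20}w_i$. Since $\sum w_i\ge1/2$,
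\be
w_i\gtrsim T^{-1/20},\qquad w_{i+d}\le2^{-d/20}w_i\quad(d\ge1).
\ee
Thus $r_X^2\lesssim T^{1/20}$. Together with $X\le Pr_X$, this gives $T^{39/40}\lesssim P/X_0\le\mu^3$, and so
\be
r_X^2\lesssim T^{1/20}\lesssim\mu^{1/6}.
\label{range}
\ee

Sort the modes with a given $i$ into groups by the windows
\[
\lambda_*\le\lambda_j\le\lambda_*\Big[1+\frac{X^2}{4(X^2+\nu^2)}\Big].
\]
The band is covered by $O(P^2r_X^2/X^2)$ windows. Consider one group, of $n$ modes, and put $q_*=\lambda_*r^2-\nu^2$. Then $0\le q_j-q_*\le\frac14\max(X^2,q_*)$. For a fixed integer $d\ge2$, let $X'=2^dX$ and
\[
I=\{X^2/2\le q_*\le4X^2\},\quad I'=\{X'^2\le q_*\le3X'^2\}.
\]
For every mode of the group, $I$ contains shell $i$, and $I'$ lies inside shell $i+d$.

The length of $I$ is $|I|\asymp X^2/(P^2r_X)$. The minimum $\kappa^2$ of $q_*/r^2$ on $I$ obeys $\kappa\asymp X/r_X$. The interval spanned by $I$ and $I'$ has length $\ell\lesssim4^d|I|$, and on it $\kappa^2\le A\le Q^2\kappa^2$ with $Q=3\cdot2^d$. Let $\mathcal W\gtrsim nT^{-1/20}$ be the sum of $w_i$ over the group. At some point of $I$,
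\be
S\ge s\equiv\kappa^2\mathcal W/|I|\asymp P^2\mathcal W/r_X.
\label{sdef}
\ee

On $I'$ we have $A\lesssim\kappa'^2$, where $\kappa'=X'/r_{X'}\gtrsim\kappa$. Also $\kappa'|I'|\asymp X'^3/(X'+\nu)^2\gtrsim1$, because $X'^3\ge P^2$. Apply \Eq{local} with a trapezoidal cutoff on $I'$ that equals 1 on its middle third. The integral of $S$ over that third is $\lesssim\kappa'^22^{-d/20}\mathcal W+n\Lambda/\kappa'^2$. Hence at some point of $I'$
\be
S\lesssim2^{-d/20}s+n\Lambda/\kappa,
\label{drop}
\ee
with a constant independent of $d$.

From Eqs.~(\ref{range}) and (\ref{sdef}) and the definition of $X_0$,
\[
\frac\ell\kappa\lesssim\frac{4^d\mu^{1/12}}P,\quad
\frac{n\kappa}s\lesssim\frac{\mu^{1/4}}P,\quad
\frac{n\Lambda}{\kappa s}\lesssim\frac{\Lambda T^{1/10}}{P^2X}\le\frac1{C_1}.
\]
Note that $P\ge\mu/2$. We now fix $d$, then $C_1$, then $\mu_0$, each sufficiently large. Equation (\ref{drop}) then gives $S\le s/2$, and \Eq{small} holds, so \Eq{key} applies. Its second alternative is impossible for large $\mu_0$, since
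\[
\frac{s^2}{n\kappa\ell}\gtrsim\frac{nP^6}{X^3T^{1/10}}\gtrsim\mu^{3-7/12}\,n\Lambda.
\]
The first alternative gives $n\lesssim\Lambda X^2T^{1/10}/P^4$. Multiplying by the number of windows, we find that $O(\Lambda T^{3/20}/P^2)$ modes have index $i$. The sum over $i$ is geometric, and \Eq{range} bounds it by a constant times $\mu^{1/2}\Lambda/P^2$. This establishes \Eq{goal} and completes the proof of (A).

For an illustration, take $g^2N=10^{22}\,{\rm s}^{-2}$ and a wavelength of 780\,nm, as in Ref.~\onlinecite{Cheng05}, with $\gamma=2\pi\times3$\,MHz and $R=50\,\mu$m. Then $z_R\approx2$\,cm and $\alpha_0z_R\approx7\times10^4$. For $\alpha=1/z_R$, \Eq{Mlow} guarantees at least 60 modes, with a core intensity about 26 times that of the pedestal. We have not optimized $C$, so the comparison between Eqs.~(\ref{lower}) and (\ref{gauss}) concerns the growth with $\Lambda$ and not these particular numbers.

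Like Ref.~\onlinecite{Cheng05}, we have taken the control profile to be independent of $z$. This is more demanding for a flat top than for a Gaussian, because a sharp edge diffracts quickly. The count in \Eq{lower} does not depend on maintaining such an edge. A uniform control field with the atoms removed from the core gives $U_0=0$, and the estimates leading to \Eq{Mlow} hold unchanged, although \Eq{Vg} is then lost. The bound (\ref{upper}) covers this arrangement too. It does not cover media with gain or guides modulated along $z$. Without cylindrical symmetry we have proved only $M\le64\Lambda$.

In conclusion, we have determined how many of the diffraction-free modes of slow light survive the absorption that accompanies their confinement. Over a length $1/\alpha\ge z_R$, with optical depth $d_0=\alpha_0/\alpha$ and Fresnel parameter $\mathcal F=\alpha z_R$, the best cylindrically symmetric EIT guide carries of order $(d_0\mathcal F^2)^{2/3}$ modes when this number is large. Equivalently, the least attenuation at which $M$ modes fit in a radius $R$ scales as $M^{3/2}/(\alpha_0k_0^2R^4)$ in this regime. A flat-top control beam on a pedestal attains this law and asymptotically removes the relative differences between the modal group velocities. Since the upper bound uses only \Eq{passive}, it applies to any cylindrical paraxial guide whose material obeys that inequality.

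\end{document}
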